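\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sell}{\sigma_{ell}(J_T)}
\newcommand{\sess}{\sigma_{ess}(J_T)}

\begin{document}

\title[Spectral singularities and capacity]{Spectral singularities of perturbed periodic Jacobi matrices and logarithmic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary Hermitian period-$T$ Jacobi operator, we determine the subsets of the essential spectrum on which subordinate solutions can be created by a sum of Wigner-von Neumann potentials with summable amplitudes. They are exactly the sets of logarithmic capacity zero. For a single point one term always suffices, with no exceptional values and with band edges and closed gaps included. General potentials of order $1/n$ allow larger sets, and we find the exact condition on a Hausdorff gauge for these to have positive measure. Every compact set of elliptic points with covering numbers $O(\log^2(1/r))$ can be prescribed, and the exponent $2$ is optimal. For this wider class of potentials no criterion invariant under bi-Lipschitz maps exists.
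\end{abstract}

\maketitle

\section{Introduction}

Levinson's theorem and its discrete version \cite{BL} describe the solutions of a linear system which is a summable perturbation of a diagonal one. A potential of order $1/n$ just fails to be summable, and if it oscillates in resonance with the unperturbed solutions it can force one of them to decay. We ask at which values of the spectral parameter, and at how many of them at once, this can happen for a periodic Jacobi matrix.

Let $J_T$ be the Jacobi operator in $l^2(\mathbb N)$ with $T$-periodic off-diagonal entries $a_n>0$ and diagonal entries $b_n\in\mathbb R$. For a real potential $q=(q_n)$ the formal spectral equation is
\begin{equation}\label{eq}
a_{n-1}u_{n-1}+(b_n+q_n)u_n+a_nu_{n+1}=\lambda u_n,\qquad n\geq2.
\end{equation}
A non-zero solution $u$ is \emph{subordinate} if $\sum_{n\le N}|u_n|^2=o(\sum_{n\le N}|v_n|^2)$ for every solution $v$ independent of $u$. The role of such solutions in spectral theory is explained in \cite{KP}.

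Let $M(\lambda)$ be the unperturbed monodromy matrix, which maps $(u_0,u_1)$ to $(u_T,u_{T+1})$, and put $\Delta=\Tr M$. Then $\sess=\{\lambda\in\mathbb R:|\Delta(\lambda)|\le2\}$, and on this set $\Delta=2\cos\theta$, where $\theta(\lambda)\in[0,\pi]$ is the quasi-momentum. The \emph{elliptic} points, where $|\Delta|<2$, form a set $\sell$ consisting of $T$ open intervals, which we call bands (see \cite[Chapter 7]{Te}). A point with $|\Delta|=2$ is a \emph{closed gap} if $M=\pm I$, and a \emph{band edge} otherwise.

\begin{mydef}
We write $\Sigma(q)$ for the set of $\lambda\in\sess$ at which \eqref{eq} has a subordinate solution, and $\U(q)$ for the set of $\lambda\in\sess$ at which it has an unbounded solution. A Wigner-von Neumann series is a potential
\begin{equation}\label{series}
q_n=\sum_j\frac{c_j\sin(n\omega_j+\phi_j)}{n},\qquad c_j,\omega_j,\phi_j\in\mathbb R,\quad \sum_j|c_j|<\infty.
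\end{equation}
\end{mydef}

Constancy of the Wronskian gives $\Sigma(q)\subseteq\U(q)$.

Judge, Naboko and Wood \cite[Theorem 3]{JNW} proved that one term of \eqref{series} creates a subordinate solution at any elliptic point outside a finite set, and that this solution lies in $l^2$ for large amplitudes. They expected that some resonant frequency works at every elliptic point. They also showed \cite[Theorem 11]{JNW} that a series \eqref{series} creates subordinate solutions on any countable subset of $\sell$ which avoids a finite set. Our first result removes the exceptional set and covers the whole essential spectrum, with a uniform bound on the amplitude.

\begin{thm}\label{single}
For every $\lambda\in\sess$ there are $\omega$ with $\omega T+2\theta(\lambda)\in2\pi\mathbb Z$, a phase $\phi$ and a number $0\le\delta\le2\sqrt T\max_na_n$ with the following property. For every $c>0$, Equation \eqref{eq} with $q_n=c\sin(n\omega+\phi)/n$ has a subordinate solution tending to zero, and this solution lies in $l^2$ if and only if $c>\delta$.
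\end{thm}

The main result replaces countability by a necessary and sufficient condition. Recall that a set is \emph{polar}, or of outer logarithmic capacity zero, if some subharmonic function $V\not\equiv-\infty$ on $\mathbb C$ equals $-\infty$ on it.

\begin{thm}\label{polar}
A set $S\subseteq\sess$ is contained in $\Sigma(q)$ for some Wigner-von Neumann series $q$ if and only if $S$ is polar. More precisely:
\begin{enumerate}
\item[(a)] $\U(q)$ is polar for every Wigner-von Neumann series $q$;
\item[(b)] for every polar $G_\delta$ set $P\subseteq[0,4)$ there is a Wigner-von Neumann series $q$ with
$$\Sigma(q)=\U(q)=\{\lambda:\Delta(\lambda)^2\in P\cup\{4\}\},$$
and the subordinate solutions tend to zero except possibly at the band edges.
\end{enumerate}
\end{thm}

It is natural to ask what happens if only the decay $q_n=O(1/n)$ is retained. On the scale of Hausdorff gauges $(\log\frac1r)^{-s}$ the critical exponent for polar sets is $s=1$. For general potentials it is $s=2$. We prove that $\Sigma(q)$ can have positive measure for a zero-dimensional gauge $h$ exactly when $\int_0\sqrt{h(r)}\,dr/r=\infty$ (Theorem \ref{gauge}). Moreover, $\Sigma(q)$ can be made to contain any compact subset of $\sell$ with covering numbers $O(\log^2\frac1r)$ (Theorem \ref{prescribed}). We do not obtain a complete description of the admissible sets for this class, but Theorem \ref{nometric} shows that none can be invariant under bi-Lipschitz maps.

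\begin{remark}
Much of the work following \cite{JNW} concerns embedded eigenvalues, and hence countable sets. Liu and Ong \cite{LiO} embed finite non-resonant sets using $O(1/n)$ potentials, and countable ones using slightly slower decay. For the discrete Schr\"odinger operator, resonant sets are treated in \cite{LL} and the optimal amplitude for one eigenvalue is found in \cite{Liu,CLL}. In the opposite direction, Lukic \cite{Lu} and Lukic and Ong \cite{LO1} bound the Hausdorff dimension of the analogue of $\U(q)$ for oscillatory series. For a free background and Coulomb decay this dimension is zero \cite{Re,DK}, while examples of positive dimension exist for slower power decay \cite{KR}. The results here concern the finer scale within dimension zero.
\end{remark}

Sections \ref{s2} and \ref{s3} set up the asymptotic method. Theorems \ref{single} and \ref{polar} are proved in Sections \ref{s4} and \ref{s5}. Sections \ref{s6} and \ref{s7} deal with general potentials of order $1/n$.

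\section{Variation of parameters}\label{s2}

In this section we pass to the generalised Pr\"ufer variables of \cite{LO2}. Throughout the paper $q_n=O(1/n)$ and $d(\xi):=\dist(\xi,2\pi\mathbb Z)$. It suffices to consider real solutions, and we define $u_0$ so that \eqref{eq} also holds for $n=1$.

Let $\lambda$ be an elliptic point or a closed gap. A complex solution $\psi$ of the unperturbed equation is \emph{normalised} if $2a_n\im(\overline\psi_n\psi_{n+1})=1$. For such a $\psi$ define $Z_n\in\mathbb C$ by $(u_{n-1},u_n)=2\re\big(Z_n(\psi_{n-1},\psi_n)\big)$. Then \eqref{eq} is equivalent to $Z_{n+1}-Z_n=iq_nu_n\overline\psi_n$, that is,
\begin{equation}\label{Z}
Z_{n+1}=Z_n+i\alpha_nZ_n+\beta_n\overline Z_n,\qquad \alpha_n:=q_n|\psi_n|^2,\quad \beta_n:=iq_n\overline\psi_n^{\,2}.
\end{equation}
We regard real-linear maps of $\mathbb C$ as real $2\times2$ matrices. Each step of \eqref{Z} has determinant one, and $|Z_n|^2\asymp u_{n-1}^2+u_n^2$. In particular, if two non-zero solutions satisfy $|Z_n^+|\to\infty$ and $Z_n^-/Z_n^+\to0$, then $Z^-$ corresponds to a subordinate solution. For a non-zero solution put $\zeta_n:=\overline Z_n/Z_n$. For large $n$,
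\begin{equation}\label{log}
\log\frac{Z_{n+1}}{Z_n}=i\alpha_n+\beta_n\zeta_n+O(n^{-2}),\qquad \zeta_{n+1}-\zeta_n=O(n^{-1}).
\end{equation}

At an elliptic point we always take for $\psi$ the normalised Floquet solution with $\psi_0>0$, and put $\kappa:=\psi_0^2$. It is real-analytic in $\lambda$, and the above estimates are locally uniform in $\lambda$. We have $\psi_{n+T}^2=e^{ix}\psi_n^2$, where $x=x(\lambda)\in(0,2\pi)$ equals $2\theta$ or $2\pi-2\theta$. Thus $\Delta^2=2+2\cos x$. The quantity $a_n(\overline\psi_n\partial_\lambda\psi_{n+1}-\overline\psi_{n+1}\partial_\lambda\psi_n)$ increases by $|\psi_n|^2$ at the $n$th step and by $-x'(\lambda)/2$ over a period, so
\begin{equation}\label{rho}
\rho(\lambda):=\sum_{r=0}^{T-1}|\psi_r|^2=-\tfrac12x'(\lambda).
\end{equation}
Hence $x$ maps each band diffeomorphically onto $(0,2\pi)$. At a closed gap we put $x=0$. In both cases $z_m:=Z_{mT}$ satisfies
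\begin{equation}\label{period}
z_{m+1}=(I+F_m)z_m,\qquad F_mz=i\sum_{r=0}^{T-1}q_{mT+r}\big(|\psi_r|^2z+\overline\psi_r^{\,2}e^{-imx}\overline z\big)+O(m^{-2})z,
\end{equation}
and $|Z_{mT+r}|\asymp|z_m|$ for $0\le r<T$.

Now let $\lambda$ be a band edge and $\varphi\ne0$ a real unperturbed solution with $\varphi_{n+T}=\pm\varphi_n$. Choose a real Jordan basis for $\pm M(\lambda)$ with first vector $(\varphi_0,\varphi_1)$. In this basis the perturbed monodromy matrix over the $m$th period is
\begin{equation}\label{edge}
\pm\left[\begin{pmatrix}1&1\\0&1\end{pmatrix}+P_m\right],\qquad p_m:=(P_m)_{21}=\tau\sum_{r=1}^Tq_{mT+r}\varphi_r^2+O\big(\max_{1\le r\le T}q_{mT+r}^2\big),
\end{equation}
where $P_m=O(\max_r|q_{mT+r}|)$ and $\tau\neq0$ is a constant. Indeed, the second coordinate is proportional to the Wronskian with $\varphi$, which changes by $-q_n\varphi_nu_n$ at each step.

\section{The Harris-Lutz procedure}\label{s3}

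Here we give a form of the Harris-Lutz transformation \cite{HL} whose cost is uniform in the frequency. For a scalar or matrix sequence $w$ on an interval $W\subseteq\mathbb N$, set
$$[w]_W:=\inf\Big\{\sup_n|G_n|+\sum_n\frac{|G_n|}n+\sum_n|H_n|\ :\ w_n=G_{n+1}-G_n+H_n\text{ on }W\Big\},$$
where we require $G_n\to0$ if $W$ is infinite. We call $w$ \emph{negligible} if $[w]_{\mathbb N}<\infty$.

This seminorm is countably subadditive, and all partial sums of $w$ are bounded by $2[w]_W$. Extending $w$ by zero increases it by at most a factor of $3$. Moreover,
\begin{equation}\label{mult}
[\chi w]_W\le C[w]_W\qquad\text{if }|\chi_n|\le1\text{ and }\chi_{n+1}-\chi_n=O(1/n),
\end{equation}
because $\chi_n(G_{n+1}-G_n)=\chi_{n+1}G_{n+1}-\chi_nG_n-(\chi_{n+1}-\chi_n)G_{n+1}$.

\begin{lemma}\label{exp}
There is an absolute constant $C$ such that, for all $\xi\in\mathbb R$ and $N\in\mathbb N$,
$$\Big[\frac{e^{in\xi}}n\Big]_{[N,\infty)}\le\frac C{Nd(\xi)},\qquad \Big[\frac{e^{in\xi}-\one_{nd(\xi)\le1}}n\Big]_{\mathbb N}\le C.$$
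\end{lemma}

\begin{proof}
We may assume $d(\xi)>0$. By summation by parts, $G_n:=-\sum_{l\ge n}e^{il\xi}/l$ satisfies $|G_n|\le\pi/(nd(\xi))$. This gives the first bound. For the second, redefine $G_n$ as zero when $nd(\xi)\le1$. For these $n$ we have $|e^{in\xi}-1|/n\le d(\xi)$, and the single jump of $G$ is at most $\pi$. Hence $\sum|H_n|\le1+\pi$.
\end{proof}

We use the discrete Levinson theorem \cite{BL} in the following form. If $0<\mu_n^-\le\mu_n^+$ both tend to $1$ and $\sum\|R_n\|<\infty$, then the system $Y_{n+1}=(\diag(\mu_n^+,\mu_n^-)+R_n)Y_n$ has, for large $n$, solutions $(e_\pm+o(1))\prod_{l<n}\mu_l^\pm$, where $e_\pm$ are the coordinate vectors.

\begin{lemma}\label{HL}
Consider $Z_{n+1}=(I+F_n)Z_n$, where $F_n=O(1/n)$ and $I+F_n$ is invertible.
\begin{enumerate}
\item[(a)] Suppose $A_n=O(1/n)$ and $[F-A]_W<\epsilon\le\frac12$. Then a substitution $Z_n=(I+G_n)Y_n$ with $\|G_n\|\le\epsilon$ gives $Y_{n+1}=(I+A_n+R_n)Y_n$ on $W$, where $\sum_W\|R_n\|=O(\epsilon)$.
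\item[(b)] Suppose $F_n-\gamma_nA$ is negligible, where $0\le\gamma_n=O(1/n)$ and $A$ is a fixed real matrix with eigenvalues $\pm1$. Then there is a basis of solutions with $|Z_n^\pm|\asymp\exp(\pm\sum_{l<n}\gamma_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F_n=A_n+G_{n+1}-G_n+H_n$, direct multiplication gives
\begin{equation}\label{R}
R_n=(I+G_{n+1})^{-1}(H_n+F_nG_n-G_{n+1}A_n).
\end{equation}
This proves (a). For (b), apply (a) on $[N,\infty)$ with $N$ large, diagonalise $A$ and use Levinson's theorem.
\end{proof}

\section{Resonance cases and asymptotic behaviour of subordinate solutions}\label{s4}

In this section we prove Theorem \ref{single}. Write $\langle w\rangle:=\lim_N\frac1N\sum_{n\le N}w_n$ and $g_n:=\sin(n\omega+\phi)$. At an elliptic point or a closed gap put
$$\alpha:=\langle g|\psi|^2\rangle,\qquad\beta:=i\langle g\overline\psi^{\,2}\rangle,\qquad D(\omega,\phi):=|\beta|^2-\alpha^2.$$
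The sequences being averaged are trigonometric polynomials in $n$, so $\alpha_n-c\alpha/n$ and $\beta_n-c\beta/n$ are negligible. The map $Z\mapsto i\alpha Z+\beta\overline Z$ has trace zero and square $DI$. If $D>0$, Lemma \ref{HL}(b) therefore gives solutions with $|Z_n^\pm|\asymp n^{\pm c\sqrt D}$, and the conclusion of the theorem holds with $\delta=1/(2\sqrt D)$.

Consider the $2T$ pairs $(\omega_j,\phi)$ with $\omega_j=(x+2\pi j)/T$, $0\le j<T$, and $\phi\in\{0,\frac\pi2\}$. Each satisfies the quantisation condition of the theorem, if necessary after the replacement $(\omega,\phi)\mapsto(-\omega,\pi-\phi)$, which does not change $g$. The normalisation gives $\langle|\psi|^2\rangle\ge\langle|\psi_n\psi_{n+1}|\rangle\ge1/(2\max a_n)$. So it suffices to find a pair with
\begin{equation}\label{goal}
D\ge\langle|\psi|^2\rangle^2/(4T).
\end{equation}
Observe that
$$\sum_{\phi\in\{0,\pi/2\}}|\langle gw\rangle|^2=\tfrac12|\langle e^{in\omega}w\rangle|^2+\tfrac12|\langle e^{-in\omega}w\rangle|^2,\qquad \sum_{j=0}^{T-1}|\langle e^{in\omega_j}\overline\psi^{\,2}\rangle|^2=\langle|\psi|^4\rangle.$$
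The second formula is Parseval's identity for the $T$-periodic sequence $e^{in\omega_0}\overline\psi_n^{\,2}$.

\medskip\noindent{\bf Case 1} ($\lambda$ is elliptic). Here $\alpha=0$, since $\omega_jT\notin2\pi\mathbb Z$. The sum of the $2T$ values of $D$ is at least $\frac12\langle|\psi|^4\rangle$, and \eqref{goal} follows.

\medskip\noindent{\bf Case 2} ($\lambda$ is a closed gap). Choose $\re\psi$ and $\im\psi$ orthogonal and of equal norm over a period, so that $\langle\psi^2\rangle=0$. Now $\pm\omega_j$ both run through all the $T$-periodic frequencies. By Parseval's identity the sums of $|\beta|^2$ and of $\alpha^2$ over the $2T$ pairs both equal $\langle|\psi|^4\rangle$, so the values of $D$ add up to zero. Since $D(0,\frac\pi2)=-\langle|\psi|^2\rangle^2$, some other pair satisfies \eqref{goal}.

\medskip\noindent{\bf Case 3} ($\lambda$ is a band edge). Take $\omega=0$ and $\phi=\pm\frac\pi2$, with the sign of $\tau$. In \eqref{edge} we then have $P_m=P/m+O(m^{-2})$ with $P_{21}>0$. Put $s_m:=\sqrt{P_{21}/m}$. The change of variables $\diag(1,s_m)$ turns the bracket in \eqref{edge} into
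$$I+s_m\left[\begin{pmatrix}0&1\\1&0\end{pmatrix}+s_m\Lambda\right]+O(m^{-3/2}),$$
where $\Lambda$ is a constant diagonal matrix. For large $m$ the new bracket is diagonalised by a matrix depending analytically on $s_m$, whose increments are $O(m^{-3/2})$. Levinson's theorem applies with $\mu_m^\pm=1\pm s_m+O(1/m)$ and gives solutions of size $\exp(\pm2\sqrt{P_{21}m}+O(\log m))$. So $\delta=0$, and Theorem \ref{single} is proved.\qed

\section{Multiple subordinate solutions}\label{s5}

Here we prove Theorem \ref{polar}. The same logarithmic potential controls both directions. For the construction we need Choquet's refinement \cite{Ch} of Evans' theorem, in the form of \cite[Theorem 1.3]{HN} for the kernel $\log(8/|w-w'|)$ on $[0,4]$.

\begin{prop}[see \cite{Ch,HN}]\label{choquet}
Let $P\subseteq[0,4]$ be a polar $G_\delta$ set. There are at most countably many $w_j\in P$ and $c_j>0$, with $\sum c_j<\infty$, such that for $w\in[0,4]$
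$$\sum_jc_j\log\frac8{|w-w_j|}=\infty\iff w\in P.$$
\end{prop}

The next lemma lets us act on the closed gaps without disturbing any other point. The skew form in its proof comes from the Poisson bracket of the Toda lattice.

\begin{lemma}\label{toda}
There is a real $T$-periodic sequence $g$ with the following properties:
\begin{enumerate}
\item[(i)] $\langle g|\psi|^2\rangle=0$ at every elliptic point;
\item[(ii)] $\langle g\varphi^2\rangle=0$ at every band edge;
\item[(iii)] at every closed gap some normalised solution satisfies $\langle g|\psi|^2\rangle=0$ and $\langle g\psi^2\rangle\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the real span of the periodic sequences $|\psi(\lambda)|^2$, $\lambda\in\sell$. Property (i) says that $g\in\mathcal L^\perp$. As $\lambda$ approaches a band edge, $\psi(\lambda)/\sqrt{\rho(\lambda)}$ converges along a subsequence to a non-zero multiple of $\varphi$, so (i) implies (ii).

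At a closed gap $\lambda_0$ the polynomial $4-\Delta^2=\det(M-I)\det(M+I)$ has a multiple zero, so $\rho=|\Delta'|/\sqrt{4-\Delta^2}$ is bounded nearby. Hence $\psi(\lambda)$ converges along a subsequence to a normalised solution $\psi$ at $\lambda_0$ with $|\psi|^2\in\mathcal L$. A real vector space is not a finite union of proper subspaces, so it suffices to show that $\langle g\psi^2\rangle\neq0$ for some $g\in\mathcal L^\perp$. Suppose not. Then $u^2\in\mathcal L$ for every real unperturbed solution $u$ at $\lambda_0$.

On pairs of real $T$-periodic sequences consider the skew form
$$\Omega\big((p,s),(p',s')\big):=\sum_{n=1}^T\big(p_n(s'_n-s'_{n-1})-p'_n(s_n-s_{n-1})\big).$$
Put $\Pi(u):=(u_n^2,\,a_nu_nu_{n+1})$. For $\lambda\in\sell$ the pair $\Pi_\lambda:=\Pi(\re\psi(\lambda))+\Pi(\im\psi(\lambda))$ is periodic. Let $u,v$ be real unperturbed solutions at $\lambda,\mu$, and $W_n:=a_n(u_nv_{n+1}-u_{n+1}v_n)$. The $n$th summand of $\Omega(\Pi(u),\Pi(v))$ is $u_nv_n(W_n+W_{n-1})$, which for $\lambda\ne\mu$ equals $(W_n^2-W_{n-1}^2)/(\mu-\lambda)$. The shift by $T$ rotates the pair $(\re\psi(\lambda),\im\psi(\lambda))$ and multiplies solutions at $\lambda_0$ by a sign. The sums of squared Wronskians which arise are therefore periodic, and
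$$\Omega(\Pi_\lambda,\Pi_\mu)=0,\qquad\Omega(\Pi_\lambda,\Pi(u))=0$$
for all $\lambda,\mu\in\sell$ and all real solutions $u$ at $\lambda_0$.

Now take independent real solutions $u,v$ at $\lambda_0$ with $\sum_{n=1}^Tu_nv_n\ne0$. Then $\Omega(\Pi(u),\Pi(v))=2W_0\sum_{n=1}^Tu_nv_n\neq0$. This value is unchanged if we subtract linear combinations of the $\Pi_\lambda$ from both arguments. Since $u^2,v^2\in\mathcal L$, we can make both first components vanish in this way, and then $\Omega=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polar}]
(a) Let $q$ be given by \eqref{series}, put $w_j:=2+2\cos T\omega_j$ and fix $\lambda\in\sell$. The $j$th term of $q$ contributes to $\beta_n$ a sum of $2T$ sequences $e^{in\xi}/n$ with coefficients $O(|c_j|)$, where $T\xi\equiv\pm T\omega_j-x$ modulo $2\pi$. For each of these frequencies
$$|\Delta(\lambda)^2-w_j|=2|\cos x-\cos T\omega_j|\le2Td(\xi).$$
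By Lemma \ref{exp}, \eqref{mult} and \eqref{log}, we have $|\sum_{n\le N}\zeta_ne^{in\xi}/n|\le\log(\pi/d(\xi))+C$. Summing the real part of \eqref{log} gives, for every non-zero solution,
$$\sup_N\log|Z_N|\le C+C\sum_j|c_j|\log\frac8{|\Delta(\lambda)^2-w_j|}.$$
Hence $V(\lambda):=\sum_j|c_j|\log|\Delta(\lambda)^2-w_j|$ equals $-\infty$ on $\U(q)\cap\sell$. This function is subharmonic on $\mathbb C$ and finite off $\sess$. Only finitely many points of $\sess$ are not elliptic, so $\U(q)$ is polar.

\smallskip
(b) Take $c_j,w_j$ from Proposition \ref{choquet} and write $w_j=2+2\cos x_j$ with $x_j\in(0,\pi]$. With $g$ from Lemma \ref{toda} and a small $\epsilon>0$, define
$$q_n:=\frac{\epsilon g_n}n+\one_{T|n}\,v_{n/T},\qquad v_m:=\frac\epsilon m\sum_jc_jx_j\cos(mx_j).$$
This is a Wigner-von Neumann series, because $g$ is periodic and
$$\one_{T|n}\cos\frac{nx_j}T=\frac1T\sum_{k=0}^{T-1}\cos\frac{n(x_j+2\pi k)}T.$$
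The weights $x_j$ ensure that $\sum_{l\ge m}v_l=O(\epsilon/m)$. In particular $v$ is negligible.

\emph{Elliptic points.} The contribution of $g$ to \eqref{period} is negligible, by property (i) and since $d(x)>0$. By Lemma \ref{exp}, $F_m-\gamma_mA$ is negligible, where $Az=i\overline z$ and
$$\gamma_m:=\frac{\epsilon\kappa}{2m}\sum_jc_jx_j\big(\one_{md(x-x_j)\le1}+\one_{md(x+x_j)\le1}\big)\ge0.$$
Since $d(x-x_j)d(x+x_j)\asymp|\Delta(\lambda)^2-w_j|$, we have
$$\sum_m\gamma_m=\frac{\epsilon\kappa}2\sum_jc_jx_j\log\frac8{|\Delta(\lambda)^2-w_j|}+O(1).$$
Divergence depends only on the terms with $w_j$ near $\Delta(\lambda)^2<4$, and for these $x_j$ is bounded below. So the sum is infinite exactly when $\Delta(\lambda)^2\in P$. By Lemma \ref{HL}(b) there is a decaying subordinate solution in that case, and all solutions are bounded otherwise.

\emph{Closed gaps.} Use the solution $\psi$ from (iii). Up to a negligible sequence, $F_mz=i\epsilon\langle g\overline\psi^{\,2}\rangle\overline z/m$. Lemma \ref{HL}(b) again gives a decaying subordinate solution.

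\emph{Band edges.} In \eqref{edge} we have $P_m=O(\epsilon/m)$, and $Q_m:=\sum_{l\ge m}p_l=O(\epsilon/m)$ by (ii). Let $(X_m,X_m')$ be the coordinates of a solution, with the sign in \eqref{edge} removed. Put $Y_m:=m(X'_m+Q_mX_m)$ and $U_m:=X_m-Y_m$. Substitution gives
$$U_{m+1}=U_m+O(\epsilon/m)(|U_m|+|Y_m|),\qquad Y_{m+1}=\Big(1+\frac1m\Big)Y_m+O(\epsilon/m)(|U_m|+|Y_m|).$$
For small $\epsilon$ the cone $|U|<|Y|/2$ is invariant, and solutions in it satisfy $|X_m|\ge C^{-1}m^{3/4}$. The initial directions whose solutions lie outside the cone at time $m$ form a decreasing sequence of non-empty compact sets. So some non-zero solution never enters the cone, and by the first equation it is $O(m^{1/4})$. This solution is subordinate. There are finitely many band edges, so one $\epsilon$ serves for all. This proves (b).

\smallskip
Finally, if $S$ is polar then so is $\Delta^2(S)$, since $\Delta^2$ is locally biholomorphic off a finite set. The $-\infty$ set of a subharmonic function is a $G_\delta$. Hence $\Delta^2(S)\setminus\{4\}$ lies in a set $P$ as in (b), and the first assertion follows from (a) and (b).
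\end{proof}

\section{General potentials of Coulomb type}\label{s6}

We now drop the structure \eqref{series}. Denote by $\mathcal H^h$ the Hausdorff measure with gauge $h$.

\begin{thm}\label{gauge}
Let $h$ be continuous and increasing, with $h(0)=0$ and $h(r)=r^{o(1)}$ as $r\to0$.
\begin{enumerate}
\item[(a)] If $\int_0^1\sqrt{h(r)}\,dr/r<\infty$, then $\mathcal H^h(\U(q))=0$ whenever $q_n=O(1/n)$.
\item[(b)] If the integral diverges, there is a potential $q_n=o(1/n)$ such that $\Sigma(q)$ contains a compact set of positive $\mathcal H^h$ measure.
\end{enumerate}
\end{thm}

One might now expect an analogue of Theorem \ref{polar} with some other capacity. The next result excludes every criterion which is invariant under bi-Lipschitz maps.

\begin{thm}\label{nometric}
There are bi-Lipschitz equivalent compact sets $K,K'\subset\sell$ such that $K\subseteq\Sigma(q)$ for some $q_n=o(1/n)$, while $K'\not\subseteq\Sigma(q)$ for every $q_n=O(1/n)$.
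\end{thm}

We need two lemmas. As in \cite{Re,DK}, upper bounds come from integrating over the spectral parameter.

\begin{lemma}\label{block}
Let $\nu$ be a probability measure on a compact interval in $\sell$. Let $B=[s,s+L)$ be a block of integers, with $s$ large and $L\le s$, and suppose that intervals of length $1/L$ have $\nu$-mass at most $\eta$. Put $S_B:=\sum_{n\in B}\beta_n$. Every non-zero solution satisfies
$$\Big|\sum_{n\in B}\log\frac{Z_{n+1}}{Z_n}-i\sum_{n\in B}\alpha_n-\zeta_sS_B\Big|\le e_B,$$
where $e_B(\lambda)$ is independent of the solution and, in $L^2(\nu)$,
$$\|S_B\|_2\le C\sqrt\eta\,L/s,\qquad\|e_B\|_2\le C\sqrt\eta\,L^2/s^2+CL/s^2.$$
\end{lemma}

\begin{proof}
Let $f(x)=\sum c_me^{-imx}$ have at most $L$ consecutive frequencies. The large sieve inequality \cite{Mo} states that $\sum_j|f(x_j)|^2\le CL\sum|c_m|^2$ if the $x_j$ are $1/L$-separated modulo $2\pi$. Taking maxima of $|f|$ on intervals of length $1/L$, we get $\int|f(x(\lambda))|^2d\nu\le C\eta L\sum|c_m|^2$. Splitting $B$ into residue classes modulo $T$ gives the bound on $\|S_B\|_2$, and the same bound for the sum over any subinterval of $B$. By \eqref{log} and summation by parts we may take
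$$e_B=\frac Cs\sum_{n\in B}\Big|\sum_{l\in B,\,l\ge n}\beta_l\Big|+\frac{CL}{s^2},$$
and the second bound follows.
\end{proof}

For the examples we fix a band and identify $\lambda$ with $x(\lambda)$. Put $n_k:=2^{6^k}$, and let $N_k$ be non-decreasing powers of two with $N_k=n_k^{o(1)}$. Start at a large index $k_0$, with $X_{k_0-1}=\{1\}$ and with $N_{k_0-1}$ redefined as $1$. For $k\ge k_0$ put
$$d_k:=N_k/N_{k-1},\qquad\delta_k:=2\pi/(d_kn_k).$$
Form $X_k$ by choosing one point from each interval $\xi+\delta_k[j,j+\frac14]$, where $\xi\in X_{k-1}$ and $0\le j<d_k$. We require that for points of $X_k$
\begin{equation}\label{sidon}
|\xi_1+\xi_2-\xi_3-\xi_4|\ge n_k^{-2}\quad\text{unless }\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}.
\end{equation}
The points can be chosen one at a time, since each has to avoid a set of measure $O(N_k^3n_k^{-2})=o(\delta_k)$. All of them lie in $[1,2]$.

Each sequence of digits $0\le j_k<d_k$ determines a convergent sequence of points $\xi_k\in X_k$, whose limit is within $7/n_{k+1}$ of $\xi_k$. Let $K$ be the set of these limits, and let
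$$K':=\Big\{1+\sum_{k\ge k_0}j_k\delta_k:0\le j_k<d_k\Big\}.$$
In either set, two points whose digits first differ at place $k$, by an amount $j$, are at a distance between $\frac12j\delta_k$ and $\frac32j\delta_k$. So $K$ and $K'$ are bi-Lipschitz equivalent. Each carries a \emph{natural measure}, for which the digits are independent and uniformly distributed.

\begin{lemma}\label{cantor}
If $\sum_k6^kN_k^{-1/2}=\infty$, then $K\subseteq\Sigma(q)$ for some $q_n=o(1/n)$.
\end{lemma}

\begin{proof}
We use the classical fourth moment argument for sets with property \eqref{sidon} (see \cite{Ru}). Let $\langle\cdot\rangle_B$ be the average over a block $B$ of $n_k^3$ consecutive integers, so that $|\langle e^{im\xi}\rangle_B|\le\pi/n_k$ when $d(\xi)\ge n_k^{-2}$. Consider $p(m)=c_0+\re\sum_{\xi\in X_k}c_\xi e^{im\xi}$, with $c_0$ real, and let $\|c\|$ be the Euclidean norm of the coefficients. Expanding and using \eqref{sidon}, we find
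$$\langle p^2\rangle_B\ge\big(\tfrac12-O(N_k/n_k)\big)\|c\|^2,\qquad\langle p^4\rangle_B\le C(1+N_k^2/n_k)\|c\|^4.$$
H\"older's inequality gives $\langle|p|\rangle_B\ge c_*\|c\|$ with an absolute constant $c_*>0$. Apply the Hahn-Banach theorem to the functional $p\mapsto c_*N_k^{-1/2}\re\sum c_\xi$. We obtain $f:B\to[-1,1]$ with
$$\langle f\rangle_B=0,\qquad\langle fe^{-im\xi}\rangle_B=c_*N_k^{-1/2}\quad(\xi\in X_k).$$

Define $f$ in this way on consecutive blocks filling $[n_k^4,n_k^5)$. Choose $\epsilon_k\downarrow0$ with $\sum\epsilon_k6^kN_k^{-1/2}=\infty$. On $[n_k^4,n_k^5)$ put $v_m:=\epsilon_kf(m)/m$ and $\gamma_m:=c_*\epsilon_kN_k^{-1/2}/m$, and let both vanish elsewhere. Then $\sum\gamma_m=\infty$. Set $q_{mT}:=v_m$, and $q_n:=0$ if $T\nmid n$.

Let $x\in K$. Replacing $x$ by $\xi_k$ on $[n_k^4,n_k^5)$ changes $v_me^{-imx}$ by $O(1/n_k)$ in $l^1$, which is summable in $k$. After this replacement $mv_m$ and $m(v_me^{-imx}-\gamma_m)$ are bounded and have zero sum on every block, so their partial sums up to $m$ are $O(m^{3/4})$. The tails of $\sum v_m$ and $\sum(v_me^{-imx}-\gamma_m)$ are then $O(m^{-1/4})$, and both sequences are negligible. Thus $F_mz=i\kappa\gamma_m\overline z$ up to a negligible sequence, and Lemma \ref{HL}(b) applies.
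\end{proof}

\begin{proof}[Proof of Theorem \ref{gauge}]
(a) The set $\U(q)$ is a $G_\delta$. If $\mathcal H^h(\U(q))>0$, Frostman's lemma \cite[Section II]{Ca} gives a probability measure $\nu$, on a compact subset of $\U(q)$ inside one band, such that intervals of length $r$ have mass at most $Ch(r)$. Apply Lemma \ref{block} to the blocks $B_j=[2^j,2^{j+1})$. Since $\sum_j\sqrt{h(2^{-j})}<\infty$, the series $\sum_j(|S_{B_j}|+e_{B_j})$ converges $\nu$-almost everywhere. Within a dyadic block $|Z_n|$ varies by a bounded factor. So all solutions are bounded for $\nu$-almost every $\lambda$, a contradiction.

(b) Let $N_k$ be the least power of two with $N_k\ge1/h(1/n_{k+2})$. Then $N_k=n_k^{o(1)}$. Splitting the integral at the points $1/n_k$ shows that $\sum6^kN_k^{-1/2}=\infty$, so Lemma \ref{cantor} applies. For large $k$, a $\lambda$-interval of length $r\in(1/n_{k+2},1/n_{k+1}]$ has natural measure at most $1/N_k\le h(r)$. Hence $\mathcal H^h(K)>0$.
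\end{proof}

\begin{proof}[Proof of Theorem \ref{nometric}]
Let $N_k$ be the least power of two with $N_k\ge k^236^k$. Then $6^kN_k^{-1/2}\asymp1/k$, so Lemma \ref{cantor} applies to $K$. Also $d_k\in\{32,64\}$ for $k>k_0$. Let $q_n=O(1/n)$ be arbitrary, let $\nu$ be the natural measure on $K'$, and fix an initial value $Z_1$ of modulus one, independent of $\lambda$. We claim that, uniformly in $Z_1$,
\begin{equation}\label{mean}
\int\log|Z_{n_{k+1}}/Z_{n_k}|\,d\nu=O(k^{-3/2}).
\end{equation}

Split $[n_k,n_{k+1})$ into blocks $B=[s,s+L)$ with $L\asymp s/k$, so that $\sum_BL/s=O(6^k)$. Lemma \ref{block} applies with $\eta=1/N_{k-1}$ and gives
\begin{equation}\label{epoch}
\sum_B\|S_B\|_2=O(k^{-1}),\qquad\sum_B\|e_B\|_2=O(k^{-2}).
\end{equation}
Put $p:=\lfloor\sqrt k\rfloor$, $s':=n_{k-2p}$ and $g_B:=\zeta_{s'}\exp(-2i\sum_{s'\le n<s}\alpha_n)$. Taking imaginary parts in Lemma \ref{block} and using \eqref{epoch} for the indices $k-2p,\dots,k$, we get $\|\zeta_s-g_B\|_2=O(k^{-1/2})$. The integral in \eqref{mean} therefore equals
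$$\re\sum_B\int g_BS_B\,d\nu+O(k^{-3/2}).$$

The steps of \eqref{Z} have norm $1+O(1/n)$ and $x$-derivative $O(1)$. So the Lipschitz constant of $g_B$ is $O((s')^C+6^k)=O(n_l)$, where $l:=k-p$. For $n=mT+r\in B$ we have $g_B\beta_n=iq_ng(x)e^{-imx}$, with $g:=g_B\overline\psi_r^{\,2}$. Replacing $g(x)$ by $g(\hat x)$, where $\hat x:=1+\sum_{t\le l}j_t\delta_t$, costs $O(1/n_l)$. By independence of the digits,
$$\Big|\int ge^{-imx}d\nu\Big|\le\Gamma(m)\prod_{t=l+1}^{k-1}D_t(m)+O(1/n_l),$$
where
$$\Gamma(m):=\Big|\int g(\hat x)e^{-im\hat x}d\nu\Big|,\qquad D_t(m):=\frac1{d_t}\Big|\sum_{j=0}^{d_t-1}e^{-imj\delta_t}\Big|.$$

The numbers $M_t:=d_tn_t$ are increasing powers of two. The $N_l$ values of $\hat x-1$ are distinct multiples of $2\pi/M_l$ in $[0,2\pi)$. Hence $\Gamma$ has period $M_l$, and by Parseval's identity its mean is $O(N_l^{-1/2})$. The function $D_t$ has period $M_t$, and for large $t$ its mean is at most $\vartheta d_t^{-1/2}$ with a fixed $\vartheta<1$. This is because each of the two Dirichlet kernels involved has $L^1$ mean strictly smaller than its $L^2$ mean. Moreover $D_t$ varies by $O(M_{t-1}/n_t)=O(1/n_l)$ over $M_{t-1}$ consecutive integers. Including one factor at a time, we see that the mean of $\Gamma\prod D_t$ over its period $M_{k-1}$ is at most
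$$CN_l^{-1/2}\prod_{t=l+1}^{k-1}\vartheta d_t^{-1/2}+O(k/n_l)=O(\vartheta^pN_k^{-1/2}).$$
Since $L/T\ge M_{k-1}$ for large $k$, it follows that $|\int g_BS_B\,d\nu|\le C\vartheta^pN_k^{-1/2}L/s$. The sum over $B$ is $O(\vartheta^p/k)$, which proves \eqref{mean}.

Let $\Phi_n$ be the matrix taking $Z_1$ to $Z_n$. The mean of $\log|\Phi_nZ_1|$ over $|Z_1|=1$ is at least $\log\|\Phi_n\|-\log2$. So \eqref{mean} gives $\sup_k\int\log\|\Phi_{n_k}\|\,d\nu<\infty$. By Fatou's lemma, for $\nu$-almost every $\lambda$ the norms $\|\Phi_N\|=\|\Phi_N^{-1}\|$ are bounded along a subsequence.

For the dyadic blocks Lemma \ref{block} gives $\sum_j(\|S_{B_j}\|_2^2+\|e_{B_j}\|_2^2)\le C+C\sum_k6^k/N_k<\infty$. So almost everywhere $|Z_{2^{j+1}}/Z_{2^j}|\to1$ for all non-zero solutions, and hence $\sum_{n\le N}|Z_n|^2\asymp N|Z_N|^2$. Along the subsequence this is comparable to $N$ for every non-zero solution. Thus $\nu$-almost no point of $K'$ belongs to $\Sigma(q)$.
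\end{proof}

\section{Prescribed sets at the critical exponent}\label{s7}

Finally we show that arbitrary compact sets of the critical size can be prescribed, with no non-resonance condition.

\begin{thm}\label{prescribed}
Let $S\subset\sell$ be compact, and suppose that it can be covered by $O(\log^2\frac1r)$ intervals of length $r$ as $r\to0$. Then $S\subseteq\Sigma(q)$ for some $q_n=O(1/n)$.
\end{thm}

\begin{remark}
By Theorem \ref{gauge}(a), applied to Cantor sets, the exponent $2$ cannot be increased. The proof borrows three devices: adapting the potential to the Pr\"ufer phases on successive intervals \cite{LiO}, adding a term $1/n$ to separate resonant points \cite{LL}, and truncating a trigonometric sum with random signs \cite{dLKK}.
\end{remark}

\begin{proof}
\emph{Step 1: separating the bands.} Let $\lambda_1(x),\dots,\lambda_T(x)$ be the branches of the inverse of $x(\lambda)$. If $\rho(\lambda_i(x))\equiv\rho(\lambda_j(x))$ with $i\ne j$, then $\lambda_i-\lambda_j$ is a non-zero constant by \eqref{rho}. The polynomial $\Delta^2$ would then be periodic, which is impossible. By analyticity there is a finite set $E\subset(0,2\pi)$, symmetric about $\pi$, such that the $T$ numbers $\rho(\lambda_i(x))$ are distinct for $x\in x(S)\setminus E$. Choose $c$ with $c\kappa>\rho$ on $S$. Put $q_n:=0$ for $n<T$ and
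$$q_{mT+r}:=\frac1m+\one_{r=0}\Big(\frac cm\sum_{\xi\in E}e^{im\xi}+v_m\Big),\qquad m\ge1,\ 0\le r<T,$$
where the real sequence $v_m=O(1/m)$ is constructed below.

\smallskip
\emph{Step 2: choosing targets.} For large $k$ put $t_k:=2^{k/10}$ and $r_k:=e^{-t_k}$. For each $k$ place the mass $t_k^{-3}$ at every point of an $r_k$-dense subset of $S$ with $O(t_k^2)$ elements. This defines a finite measure $\nu$, and
$$\nu_k(\lambda):=\nu([\lambda-r_k,\lambda+r_k])\ge t_k^{-3}\qquad(\lambda\in S).$$
Form $\Lambda_k\subseteq S$ by repeatedly choosing a point which maximises the upper semicontinuous function $\nu_{k+1}$ among the points of $S$ at distance at least $r_k/2$ from those already chosen. Then $|\Lambda_k|=O(t_k^2)$. For every $\lambda\in S$ there is $\mu\in\Lambda_k$ with $|\lambda-\mu|<r_k/2$ and $\nu_{k+1}(\mu)\ge\nu_{k+1}(\lambda)$.

Call $k$ \emph{good} for $\lambda$ if $\dist(\lambda,\Lambda_k)\le2r_{k+1}$. If $k$ is not good, the intervals of radius $r_{k+1}$ about $\lambda$ and $\mu$ are disjoint, and so $\nu_k(\lambda)\ge2\nu_{k+1}(\lambda)$. This can happen for at most $\log_2(Ct_{N+1}^3)=0.3N+O(1)$ indices $k\le N$. By partial summation,
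\begin{equation}\label{good}
\sum_{k\le N,\ k\text{ good}}\frac1k\ge0.7\log N-O(1).
\end{equation}

\smallskip
\emph{Step 3: the potential.} Let $W_k$ be the set of integers $m$ with $\log m$ in the middle third of $[t_k,t_{k+1}]$, and let $m_k$ be the first integer after $W_{k-1}$. For some $c_1>0$,
\begin{equation}\label{scales}
m_kr_k,\quad\frac1{mr_k},\quad mr_{k+1}\quad\text{are all }O(e^{-c_1t_k})\qquad(m\in W_k).
\end{equation}
Put $L_k:=\sum_{m\in W_k}1/m\asymp t_k$, $B:=2/\min_S\kappa$ and $\epsilon_k:=B/(L_k\sqrt k)$. We set $v=0$ outside the $W_k$, and define $v$ on them inductively.

Let $z_m(\lambda)$ be the solution of \eqref{period} with $z_1=1$, and put
$$\tilde z_m:=m^{-i\rho(\lambda)}z_m,\qquad y_k:=\tilde z_{m_k},\qquad\eta_k:=y_k/\overline y_k.$$
The function $\eta_k(\lambda)$ is determined by the earlier intervals. For signs $s_\mu=\pm1$ let
$$f_k(m):=2\epsilon_k\sum_{\substack{\mu\in\Lambda_k\\ \dist(x(\mu),E)\ge r_k}}s_\mu\re\big(\eta_k(\mu)\,m^{2i\rho(\mu)}e^{imx(\mu)}\big).$$
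We have $|f_k|=O(t_k)$ and $\epsilon_k^2|\Lambda_k|=O(1/k)$. For independent random signs and a large constant $C_0$, Hoeffding's inequality shows that $|f_k(m)|>C_0$ has probability at most $2t_k^{-4}$. Taking expectations, we can fix the signs so that
\begin{equation}\label{trunc}
v_m:=\frac{f_k(m)}m\one_{|f_k(m)|\le C_0}\quad(m\in W_k)\qquad\text{satisfies}\qquad\sum_{m\in W_k}\Big|v_m-\frac{f_k(m)}m\Big|=O(t_k^{-2}).
\end{equation}
This completes the definition of $q$, and $q_n=O(1/n)$.

Suppose $\lambda\in S$ and $x(\lambda)\in E$. Then $v_m$ and $v_me^{-imx}$ are negligible, by Lemma \ref{exp}, \eqref{mult}, \eqref{scales} and \eqref{trunc}. So $F_mz=(i\rho z+ic\kappa\overline z)/m$ up to a negligible sequence. Since $c\kappa>\rho$, Lemma \ref{HL}(b) gives $\lambda\in\Sigma(q)$.

\smallskip
\emph{Step 4: the effect of one interval.} Now fix $\lambda_0\in S$ with $x(\lambda_0)\notin E$, and a compact neighbourhood $S_0$ of $\lambda_0$ in $S$ with $x(S_0)\cap E=\emptyset$. The following estimates are uniform in $\lambda\in S_0$ for large $k$. On $[m_k,m_{k+1})$ the recurrence for $\tilde z$ has the coefficient
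$$\tilde z\mapsto i\kappa v_m\tilde z+i\kappa v_m\,m^{-2i\rho}e^{-imx}\,\overline{\tilde z},$$
up to a sequence of seminorm $O(1/m_k)$. The first term has seminorm $O(t_k^{-2})$, since $x(S)$ is compact in $(0,2\pi)$. Up to the error in \eqref{trunc}, the coefficient of $\overline{\tilde z}$ on $W_k$ is a sum of sequences $m^{i\varsigma-1}e^{im\xi}$ with coefficients of modulus $\kappa\epsilon_k$, where
$$\xi=\pm x(\mu')-x(\lambda),\qquad\varsigma=2(\pm\rho(\mu')-\rho(\lambda)),\qquad\mu'\in\Lambda_k.$$
Let $\mu$ be a point of $\Lambda_k$ nearest to $\lambda$; it occurs in $f_k$ for large $k$. We call the term with $\mu'=\mu$ and the plus sign the \emph{main term}.

Fix a small $c_2>0$. The other terms with $d(\xi)\ge c_2r_k$ have total seminorm $O(t_ke^{-c_1t_k})$. Since $\Lambda_k$ is $r_k/2$-separated, at most one further term remains for each band and sign, and none for the band of $\lambda$ with the plus sign. For these \emph{remaining terms} $|\varsigma|$ is bounded below. With the minus sign this is clear, and with the plus sign it follows from the choice of $E$.

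By Lemma \ref{exp} and \eqref{mult} we may replace $e^{im\xi}$ by $\one_{md(\xi)\le1}$ in the main and the remaining terms, at a cost $O(\epsilon_k)$. In the main term $\varsigma=O(r_k)$, so we may also replace $m^{i\varsigma}$ by $1$. Lemma \ref{HL}(a) removes all the errors so far and leaves remainders of total norm $O(1/t_k)$. Apart from these remainders, the new system has coefficients $O(\epsilon_k/m)$.

The partial sums of the remaining terms are now $O(\epsilon_k)$, because $|\varsigma|$ is bounded below. We use these partial sums as $G_m$ in a second substitution. By \eqref{R} this removes the remaining terms at a further cost $O(\epsilon_k^2t_k)=O(1/t_k)$. Only the main term is left. Consequently, for $m_k\le m\le m_{k+1}$, the matrix taking $\tilde z_{m_k}$ to $\tilde z_m$ is
\begin{equation}\label{move}
e^{\ell A}+O(1/t_k),\qquad Az:=is_\mu\eta_k(\mu)\overline z,\qquad0\le\ell\le\kappa B/\sqrt k.
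\end{equation}
By \eqref{scales}, if $k$ is good for $\lambda$ and $m=m_{k+1}$, then $\ell=\kappa B/\sqrt k\ge2/\sqrt k$.

\smallskip
\emph{Step 5: the subordinate solution.} For large $k$ the matrices \eqref{move} and their inverses have norm at most $2$. So on $S_0$ all transfer matrices between sites up to $m_k$ have norm $O(2^k)$. The single steps are Lipschitz in $\lambda$, uniformly in $m$. Take $\lambda=\lambda_0$, so that $\mu\in S_0$ for large $k$. Telescoping gives $|y_k(\lambda_0)-y_k(\mu)|=O(4^km_kr_k)$, and hence
$$\eta_k(\mu)-\eta_k(\lambda_0)=O(8^km_kr_k)=O(1/t_k).$$
Thus $Ay_k=(\pm i+O(1/t_k))y_k$ at $\lambda_0$, and \eqref{move} yields
$$|\tilde z_m|^2=\big(\cosh2\ell+O(1/t_k)\big)|y_k|^2.$$
For small $\ell$ we have $\log\cosh2\ell\ge\ell^2$, and $\sum1/t_k<\infty$. So \eqref{good} gives $|y_k|^2\ge C^{-1}k^2$, and $|\tilde z_m|\to\infty$.

Let $\tilde z'$ be the solution with $\tilde z'_1=i$. All transfer matrices have determinant one, so $\tilde z'_m/\tilde z_m=p_m+i|\tilde z_m|^{-2}$ with $p_m$ real. If $\Phi$ denotes the matrix \eqref{move}, then
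$$\tilde z'_m=p_{m_k}\tilde z_m+|y_k|^{-2}\Phi(iy_k).$$
It follows that $|p_m-p_{m_k}|=O(|y_k|^{-2})=O(k^{-2})$ for $m_k\le m\le m_{k+1}$. Hence $p_m$ converges to a limit $p$, and $(\tilde z'_m-p\tilde z_m)/\tilde z_m\to0$. Therefore $\lambda_0\in\Sigma(q)$.
\end{proof}

\end{document}
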